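# Almost simple geodesics and three-coloured partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chas, McMullen and Phillips proved that the number of closed geodesics on the triply punctured sphere with combinatorial length $L$ and $L+\delta$ self-intersections is a quadratic polynomial $p_\delta(L)$ for $L\ge\delta+4$. We show that this law holds, with exponentially small relative error, already for $L\ge C\sqrt\delta\log\delta$, and that this range is optimal up to the constant $C$. We also answer their two questions. The leading coefficient of $p_\delta$ is $\exp(\pi\sqrt{2\delta}+O(\log\delta))$, and the count is nonzero exactly when $-1\le\delta\le(L-1)(L-3)/3$. The main tool is an exact product formula that counts multicurves by self-intersection number on any punctured surface.

## 1. Introduction

Let $M=\widehat{\mathbb C}\setminus\{0,1,\infty\}$. Closed geodesics are primitive and unoriented. Write $I(\gamma)$ for the self-intersection number of $\gamma$ and $L(\gamma)$ for the number of its passages through the upper half-plane. Its *defect* is $\delta(\gamma)=I(\gamma)-L(\gamma)$. Let $N_\delta(L)$ be the number of closed geodesics of length $L$ and defect $\delta$.

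### Previous results

Chas, McMullen and Phillips [CMP] proved that $\delta(\gamma)\ge-1$ and that
$$N_\delta(L)=p_\delta(L)\qquad(L\ge\delta+4)$$
for a quadratic polynomial $p_\delta$. Their table shows that equality fails at $L=\delta+3$ for $0\le\delta\le11$. They asked two questions, which to my knowledge have remained open.

1. How does the leading coefficient $c_\delta$ of $p_\delta$ behave?
2. Is $N_\delta(L)=0$ exactly when $\delta>(L-1)(L-3)/3$?

Sapir [S] gave a lower bound exponential in $\sqrt K$ for the number of curves on a pair of pants with at most $K$ self-intersections. Aougab and Souto [AS] gave bounds of this form for topological types of curves.

The best upper bound I know is Parlier's [P]. On a surface with geodesic boundary, the number of closed geodesics of length at most $T$ with at most $K$ self-intersections is at most a polynomial in $T$ times $e^{2\pi\sqrt{|\chi|K}}$. Parlier points out a gap between his constant $2\pi\sqrt{|\chi|}$ and the constant $\pi\sqrt{2|\chi|}$ coming from Lalley's theorem on random geodesics. He asks whether the latter is the true one.

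### New results

**Theorem 1.** There is an absolute constant $C$ such that the following hold for all sufficiently large $\delta$.

- **(a)** $|\log c_\delta-\pi\sqrt{2\delta}|\le C\log\delta$.
- **(b)** For every $L\ge2$, with $x_+=\max(x,0)$,
$$|N_\delta(L)-p_\delta(L)|\le\delta^C e^{\pi\sqrt{2(\delta-L)_+}}.$$
- **(c)** If $L\ge C\sqrt\delta\log\delta$, then $N_\delta(L)\ge c_\delta$ and
$$\left|\frac{p_\delta(L)}{N_\delta(L)}-1\right|\le e^{-2L/\sqrt\delta}.$$
- **(d)** For all but at most two values of $L\le\frac12\sqrt\delta\log\delta$, we have $N_\delta(L)\le e^{-\delta^{1/10}}|p_\delta(L)|$.

**Theorem 2.** For $L\ge2$ and $\delta\ge-1$, we have $N_\delta(L)>0$ if and only if $\delta\le(L-1)(L-3)/3$.

To state the product formula, let $G$ be a trivalent spine of an oriented surface with punctures or boundary and Euler characteristic $\chi<0$. It has $3|\chi|$ edges. A *corner* is an unordered pair of distinct edge-ends at a vertex.

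A *curve* is a primitive, unoriented, non-backtracking closed path in $G$; it may be peripheral. A *multicurve* $\Gamma$ is a finite multiset of curves $\gamma_j$. Put
$$I(\Gamma)=\sum_jI(\gamma_j)+\sum_{j<k}i(\gamma_j,\gamma_k),\qquad\text{where } i(\gamma,\gamma)=2I(\gamma).$$
Write $(q)_n=\prod_{j=1}^n(1-q^j)$.

**Theorem 3.** Fix integer weights $n_e\ge0$ on the edges and $m_\kappa\ge0$ on the corners. Suppose that at each end of each edge $e$, the two corner weights sum to $n_e$. Then
$$\sum_\Gamma q^{I(\Gamma)}=\frac{\prod_e(q)_{n_e}}{\prod_\kappa(q)_{m_\kappa}},$$
where the sum is over the multicurves that pass $m_\kappa$ times through each corner $\kappa$.

For $M$ we take the theta graph dual to the three intervals of $\mathbb R\cap M$. The two corners facing a cusp have equal weight. Call the three cusp weights $a,b,c$, so that $L=a+b+c$. The formula becomes
$$Z_{a,b,c}(q)=\binom{a+b}{a}_q\binom{b+c}{b}_q\binom{c+a}{c}_q.\tag{1}$$
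For multicurves, this solves the enumeration problem of [CMP] for every length and every defect.

**Corollary 4.** Let $P(K)$ be the number of triples of partitions of total size $K$.

- **(a)** On any such $G$, at most $\binom{T+3|\chi|}{3|\chi|}e^{\pi\sqrt{2|\chi|K}}$ multicurves have at most $T$ edges and $I\le K$.
- **(b)** On $M$, exactly $P(K)$ multicurves without peripheral components have $I=K$.
- **(c)** The number of closed geodesics on $M$ with $I=K$ is $\exp(\pi\sqrt{2K}+O(\log K))$.

Part (a) removes the factor $\sqrt2$ from Parlier's exponent for closed geodesics on surfaces with boundary. Part (c) shows that the new exponent is sharp for a pair of pants. We do not treat closed surfaces.

Throughout, $C,C_1,C_2,\dots$ and all implied constants are absolute.

## 2. The product formula

A *path* $W$ is a non-backtracking sequence of $|W|\ge1$ oriented edges. At each interior vertex it turns left ($\mathsf l$) or right ($\mathsf r$). For $s,t\in\{\mathsf l,\mathsf r\}$, let $sW$, $Wt$ and $sWt$ be the extensions of $W$ by one edge at the start, the end, or both, with the indicated new turns. No path equals its reverse. Sums and products over paths use one orientation of each path.

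Let $n(W)$ be the number of times $\Gamma$ traverses $W$ in either direction, reading the components periodically.

The universal cover of $G$ is a planar trivalent tree. Two distinct lines that cover components of $\Gamma$ and meet share a finite path $W$, and they separate at both of its ends. There are two possibilities.

- They contain $\mathsf lW\mathsf r$ and $\mathsf rW\mathsf l$. Their endpoints are linked, and we call the pair a *crossing*.
- They contain $\mathsf lW\mathsf l$ and $\mathsf rW\mathsf r$. Their endpoints are unlinked, and we call the pair a *contact*.

Counting linked pairs modulo deck transformations gives the standard formula (compare [CL] and the appendix of [CMP])
$$I(\Gamma)=\sum_W n(\mathsf lW\mathsf r)\,n(\mathsf rW\mathsf l).\tag{2}$$
We identify a closed path running $k$ times around a curve with $k$ copies of that curve. This preserves every $n(W)$, and we define $I$ for such paths by (2).

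**Proof of Theorem 3.** A *$j$-system* is a reversal-invariant function $n$ from paths with at most $j$ edges to the nonnegative integers such that
$$n(W)=n(\mathsf lW)+n(\mathsf rW)=n(W\mathsf l)+n(W\mathsf r)\qquad(|W|<j).$$
The given weights form a $2$-system. In any extension of it, the total $T=\sum_{|W|=i}n(W)$ is independent of $i$. Put
$$F_i=\prod_{|W|=i}(q)_{n(W)},\qquad I_i=\sum_{|W|=i}n(\mathsf lW\mathsf r)\,n(\mathsf rW\mathsf l).$$

To extend a $(j+1)$-system to a $(j+2)$-system, one chooses independently, for each $W$ with $|W|=j$, a $2\times2$ matrix $(n(sWt))$ with row sums $n(sW)$ and column sums $n(Wt)$. The $q$-Vandermonde identity [A, Ch. 3] says that
$$\frac{(q)_{n(W)}}{\prod_s(q)_{n(sW)}\prod_t(q)_{n(Wt)}}=\sum_{\text{matrices}}\frac{q^{\,n(\mathsf lW\mathsf r)\,n(\mathsf rW\mathsf l)}}{\prod_{s,t}(q)_{n(sWt)}}.$$
Multiply these identities over $W$. Each path with $j+1$ edges appears twice in the denominator on the left, once for each of its ends. Hence
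$$\frac{F_j}{F_{j+1}}=\sum_{\text{extensions}}q^{I_j}\,\frac{F_{j+1}}{F_{j+2}}.$$
Iterating, we obtain
$$\frac{F_1}{F_2}=\sum q^{I_1+\dots+I_{j-1}}\,\frac{F_j}{F_{j+1}},\tag{3}$$
summed over all $(j+1)$-systems that extend the given weights.

Every $(j+1)$-system comes from a multicurve. To see this, take $n(V)$ copies of each path $V$ with $j+1$ edges. For each $W$ with $j$ edges, match the $n(W)$ ends of the form $sW$ with the $n(W)$ ends of the form $Wt$, and glue them along $W$. This produces closed paths with the prescribed counts.

Now take $j\ge2T$. Two sequences with periods at most $T$ that agree in $2T$ consecutive places agree everywhere [FW]. So a path $W$ with $|W|\ge2T$ occurs in at most one curve with at most $T$ edges, and in only one position. If it does occur, $n(W)$ is the multiplicity of that curve.

The $(j+1)$-system therefore determines the multicurve. Moreover, for all $i\ge j$,
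$$I_i=0\qquad\text{and}\qquad F_i=\prod_\gamma(q)_{\operatorname{mult}(\gamma)}^{|\gamma|},$$
where $|\gamma|$ is the number of edges of $\gamma$. Thus (3) reads $F_1/F_2=\sum_\Gamma q^{I(\Gamma)}$. ∎

The case $c=0$ of (1) can also be obtained from the Gessel–Reutenauer bijection [GR].

**Proof of Corollary 4(a) and (b).** Let $q=e^{-\varepsilon}$ with $\varepsilon>0$. Then
$$\binom nk_q\le\frac1{(q)_k}\le\frac1{(q)_\infty},\qquad \log\frac1{(q)_\infty}=\sum_{j\ge1}\frac1{j(e^{j\varepsilon}-1)}\le\frac{\pi^2}{6\varepsilon}.\tag{4}$$
The square of the expression in Theorem 3 is a product of $6|\chi|$ Gaussian binomials, one for each edge-end. So the expression is at most $(q)_\infty^{-3|\chi|}$. The number of multicurves with given weights and $I\le K$ is therefore at most
$$\inf_{\varepsilon>0}\exp\Big(\varepsilon K+\frac{\pi^2|\chi|}{2\varepsilon}\Big)=e^{\pi\sqrt{2|\chi|K}}.$$
Edge weights determine corner weights, so (a) follows.

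Call a multicurve on $M$ *essential* if it has no peripheral component. Adding peripheral components does not change $I$. It gives a bijection from essential multicurves with $a,b,c\le A$ to all multicurves with weights $(A,A,A)$. Hence
$$\sum_{\Gamma\text{ essential},\ a,b,c\le A}q^{I(\Gamma)}=\binom{2A}{A}_q^3.\tag{5}$$
The right side counts triples of partitions, each fitting in an $A\times A$ square. Letting $A\to\infty$ proves (b). ∎

We will use the estimates
$$\sum_{j\le K}P(j)\le e^{\pi\sqrt{2K}},\qquad P(K)\asymp K^{-3/2}e^{\pi\sqrt{2K}}.\tag{6}$$
The first follows from (4). The second is a case of Meinardus' theorem [A, Ch. 6].

## 3. Runs and motifs

From now on we work on $M$. In §§3–5, closed paths are non-peripheral but may be imprimitive.

A *run* is a maximal sequence of equal turns. It goes around one cusp. Its *length* is its number of turns, which is one less than the length used in [CMP]. The lengths of all runs sum to $2L$.

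A *switch* is a passage of the form $\mathsf re\mathsf l$ through an edge $e$. This notion does not depend on the direction of travel. Put $k_e=n(\mathsf re\mathsf l)$. Since $n(\mathsf le)=n(e\mathsf l)$, we also have $k_e=n(\mathsf le\mathsf r)$.

There are $\sigma=\sum_ek_e$ switches and $2\sigma$ runs, and each run is adjacent to exactly one switch. By (2),
$$I\ge\sum_ek_e^2\ge\sigma^2/3.\tag{7}$$

Call a crossing *mixed* if its common path $W$ has both a left and a right turn. Write $I=Q+I'$, where $I'$ is the number of mixed crossings. The next lemma is an exact version of a type of estimate used in [S].

**Lemma 5.** If the runs have lengths $r_i$, then
$$Q=\frac12\sum_{(i,j)}\min(r_i,r_j)-\sum_ek_e^2.$$
The first sum is over ordered pairs of runs at the same cusp, including $i=j$.

*Proof.* Fix a cusp, bordered by edges $e$ and $f$, and orient its runs to turn left. Number the edges along a lift of the peripheral curve by $\mathbb Z$. Run $i$ is then an interval $[u_i,v_i]$ of length $r_i$, defined modulo translation by $2$.

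Let $\mu=\min(r_i,r_j)$. An unmixed crossing at this cusp arises when the last $h+1$ edges of a run $i$ coincide with the first $h+1$ edges of a run $j$, where $0\le h<\mu$. This happens exactly when $h\equiv v_i-u_j\pmod2$. Crossings with $h=0$ are seen from two cusps, so we give them weight $\frac12$. The weighted count for $(i,j)$ is then
$$\tfrac12\mu-\tfrac12\,\mathbf 1[v_i-u_j\equiv\mu].$$

The indicators for $(i,j)$ and $(j,i)$ sum to $\mathbf 1[u_i\equiv u_j]+\mathbf 1[v_i\equiv v_j]$. Exactly $k_e$ runs start on $e$ and $k_e$ runs end on $e$, and likewise for $f$. So the indicators for all ordered pairs sum to $k_e^2+k_f^2$. Summing over the three cusps proves the lemma. ∎

If the runs at a cusp have lengths $r_1\ge r_2\ge\cdots$, then
$$\sum_{i,j}\min(r_i,r_j)=\sum_i(2i-1)r_i.\tag{8}$$

**Lemma 6.**

- **(a)** Suppose two systems of closed paths, each with at most $\sigma$ switches, leave the same pieces after at most $m$ runs are deleted from each. Then their values of $I'$ differ by at most $2m\sigma$.
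- **(b)** Suppose run lengths are changed by even amounts, preserving all relations $<,=,>$ between runs at the same cusp. Then $I'$ is unchanged.

*Proof.* (a) Suppose that, on one of the two strands, the common path of a mixed crossing contains a turn of a given run. Then its interior contains one of the two passages $\mathsf re\mathsf l$ or $\mathsf le\mathsf r$ that bound this run. The other strand has a matching passage, for which there are at most $\sigma$ choices. The two passages determine the crossing.

So in each system at most $2m\sigma$ mixed crossings involve deleted runs. The remaining mixed crossings of the two systems correspond bijectively, because the turn just outside a remaining piece is always opposite to the last turn inside it.

(b) Every mixed crossing is found by starting from two matching passages between runs and following both strands in both directions. In each direction the strands separate at the first pair of runs of unequal length, where the shorter run turns away. The outcome depends only on the stated relations. ∎

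We now recall what we need from [CMP, §§5–6]. A *motif* is a closed geodesic such that $r_1-r_2\le2$ at each cusp, where missing lengths are read as $0$. The *rank* $\rho$ of a geodesic is the number of cusps with $r_1>r_2$.

- **(M1)** Lengthening a strictly longest run at a cusp by $2$ increases $L$ by $1$ and preserves the defect and the rank.
- **(M2)** Every closed geodesic is obtained by such moves from a unique motif $w$. The number of geodesics of length $L$ obtained from $w$ is the number of ways to write $L-L(w)$ as an ordered sum of $\rho(w)$ nonnegative integers.
- **(M3)** A motif of defect $\delta$ has length at most $\delta+6$.

In particular, $2c_\delta$ is the number of motifs of defect $\delta$ and rank $3$.

## 4. Counting motifs

### An upper bound

**Proposition 7.** The number of motifs of defect $\delta$ and length $\ell$ is $O\big(\ell^{12}e^{\pi\sqrt{2(\delta-\ell)_+}}\big)$.

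*Proof.* Let $w$ be such a motif. At each cusp, shorten the two longest runs (or as many as exist) to length $1$ or $2$, preserving parity. This gives a closed path $w^*$ with the same numbers $k_e$.

At a cusp with $s$ runs, the sum (8) becomes at most $\sum_{i\ge3}(2i-5)r_i+8s$. It therefore drops by at least
$$r_1+3r_2+4\sum_{i\ge3}r_i-8s\ \ge\ 2\sum_ir_i-2-8s,$$
where we used $r_1-r_2\le2$. By Lemma 5, $Q$ drops by at least $2\ell-3-8\sigma$. By Lemma 6(a), $I'$ rises by at most $12\sigma$.

Since $I(w)=\delta+\ell$, and (7) applies to $w^*$, we get
$$I(w^*)\le\delta-\ell+3+20\sigma\le\delta-\ell+3+20\sqrt{3I(w^*)}.$$
Hence $\sqrt{I(w^*)}\le\sqrt{(\delta-\ell)_+}+37$.

By Corollary 4(b) and (6), there are $O(e^{\pi\sqrt{2(\delta-\ell)_+}})$ possibilities for $w^*$. We recover $w$ by choosing at most six runs of $w^*$ and their original lengths, which can be done in $O(\ell^{12})$ ways. ∎

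### From multicurves to single closed paths

**Lemma 8.** For large $K$, there are at least $K^{-4}e^{\pi\sqrt{2K}}$ based, oriented closed paths $\omega$ that have a switch on each of the six oriented edges and satisfy
$$L(\omega)=O(\sqrt K\log K),\qquad I(\omega)\le K+O(\sqrt K\log K).$$

*Proof.* Let $A=\lceil\sqrt K\log K\rceil$. Let $\mathcal X$ be the set of essential multicurves with $I=K$ and $a,b,c\le A$. If a triple of partitions is not counted in (5), we can delete a first row or first column longer than $A$. So (6) gives
$$P(K)-|\mathcal X|\le6\sum_{j>A}P(K-j)\le6K^{-\pi/\sqrt2}e^{\pi\sqrt{2K}}=o(P(K)).$$
By (7), each member of $\mathcal X$ has at most $\sqrt{3K}$ switches.

Orient the three edges. A *loop* is a closed path based at a switch and oriented to cross the base edge positively. Exactly $\sigma(\gamma)$ loops run $k$ times around a given curve $\gamma$, and each has $k\sigma(\gamma)$ switches. The formal identity
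$$\prod_\gamma(1-x_\gamma)^{-1}=\exp\sum_{\gamma,k}x_\gamma^k/k$$
therefore gives
$$|\mathcal X|=\sum_{m\ge1}\frac1{m!}\sum_{w_1+\dots+w_m\in\mathcal X}\ \prod_{i=1}^m\frac1{\sigma(w_i)},\tag{9}$$
where the inner sum is over ordered tuples of loops.

Let $\eta$ be the path that starts on a fixed oriented edge and has turn word $((\mathsf{lr})^3\mathsf{lrr})^2$. It is closed, because each of $\mathsf{ll}$, $\mathsf{rr}$ and $(\mathsf{lr})^3$ returns to its initial oriented edge. It has a switch on all six oriented edges.

Fix one switch of $\eta$ on each positively oriented edge. Given a tuple in (9), insert at each of these switches, in order, the loops $w_i$ based on that edge. This produces a based closed path $\omega$ with $L(\omega)\le3A+O(1)$ and a switch on every oriented edge.

The runs of $\omega$ are those of the $w_i$ together with those of $\eta$. By Lemma 5, $Q$ rises by at most $O(\sqrt K)$. Apply Lemma 6(a), deleting the runs of $\eta$ and the first and last run of each $w_i$. This gives
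$$I(\omega)\le K+C_1m\sqrt K.\tag{10}$$

Let $U_m$ be the number of paths $\omega$ obtained from $m$-tuples. Each has at most $K$ choices of base point and orientation. So Corollary 4(b), (6) and (10) give
$$U_m\le Ke^{\pi\sqrt{2K}+C_2m}.$$

A tuple is determined by $\omega$, the $m$ base edges and the numbers $\sigma(w_i)$. So the $m$-th term of (9) is at most $U_mH^m/m!$, where
$$H=3\sum_{j\le\sqrt{3K}}\frac1j\le2\log K.$$
Since $m!\ge(m/e)^m$, there is a constant $C_3$ such that the terms with $m>C_3\log K$ total at most $K^{-2}e^{\pi\sqrt{2K}}=o(P(K))$. Hence
$$\tfrac12P(K)\le e^H\max_{m\le C_3\log K}U_m\le K^2\max_{m\le C_3\log K}U_m.$$
The lemma follows from (6) and (10). ∎

### Prescribing the defect

**Proposition 9.** For large $\delta$, we have $c_\delta\ge\delta^{-O(1)}e^{\pi\sqrt{2\delta}}$.

*Proof.* Let $\omega$ be as in Lemma 8. Choose two switches that cross one edge $e$ in opposite directions, and call them *special*. Each is adjacent to one run at each of the two cusps $\alpha,\beta$ bordering $e$. These four runs are distinct.

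Put $t_0=2L(\omega)$, and let $t\ge t_0$ be even. Lengthen five runs, preserving parities, to the following lengths.

| Run | New length |
|---|---|
| first special switch, cusp $\alpha$ | $t+3$ or $t+4$ |
| second special switch, cusp $\alpha$ | $t+1$ or $t+2$ |
| first special switch, cusp $\beta$ | $t_0+3$ or $t_0+4$ |
| second special switch, cusp $\beta$ | $t_0+1$ or $t_0+2$ |
| one run at the third cusp | $t_0+1$ or $t_0+2$ |

Call the result $\omega_t$. It has a strictly longest run at each cusp, so it is primitive and has rank $3$. Lemmas 5 and 6(a) give
$$\delta(\omega_{t_0})\le I(\omega)+O(L(\omega))\le K+C_4\sqrt K\log K.$$
Replacing $t$ by $t+2$ adds $2$ to $L$, adds $4$ to $Q$ by (8), and preserves $I'$ by Lemma 6(b). Thus
$$\delta(\omega_{t+2})=\delta(\omega_t)+2.$$

To reach the other parity, write $\omega_t=eX\bar eY$, displaying the special switches, where a bar denotes reversal. Put $\omega_t'=e\bar X\bar eY$. This path has the same runs and the same numbers $k_e$, so it has the same $Q$, length and rank. In it, the longest run at each of $\alpha,\beta$ is joined to the second longest run at the other.

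A mixed crossing can be affected only if a special switch lies in the interior of its common path. There are two cases.

- The special switch is matched with a non-special one. The non-special strand has the shorter run on both sides, in both $\omega_t$ and $\omega_t'$, so nothing changes.
- The two special switches are matched with each other. In $\omega_t$, one strand has the shorter run on both sides, which gives a crossing. In $\omega_t'$, each strand has the shorter run on one side, which gives a contact.

Hence $\delta(\omega_t')=\delta(\omega_t)-1$.

Now take $K=\lfloor\delta-C_4\sqrt\delta\log\delta\rfloor$. Then $-1\le\delta(\omega_{t_0})\le\delta$. So for some $t=O(\delta)$, one of $\omega_t,\omega_t'$ has defect exactly $\delta$. Its motif has rank $3$ and defect $\delta$.

We can recover $\omega$ from this motif by specifying a bounded number of lengths, positions and binary choices, each with $O(\delta)$ possibilities. Therefore
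$$2c_\delta\ge\delta^{-O(1)}e^{\pi\sqrt{2K}}\ge\delta^{-O(1)}e^{\pi\sqrt{2\delta}}.\qquad∎$$

## 5. Proof of Theorem 1

**(a)** Combine Propositions 7 and 9 with (M3).

**(b)** By (M2), the contribution of a motif $w$ to $N_\delta(L)$ agrees with its contribution to $p_\delta(L)$ whenever $L>L(w)$. Otherwise the two contributions differ by $O(\delta^2)$, by (M3). By Proposition 7, the number of motifs of defect $\delta$ and length at least $L$ is
$$O\big(\delta^{13}e^{\pi\sqrt{2(\delta-L)_+}}\big).\tag{11}$$
This proves (b).

**(c)** Let $L\ge C\sqrt\delta\log\delta$ with $C$ large. By (a), the quantity (11) is less than $c_\delta$. So at least $c_\delta$ motifs of rank $3$ have length at most $L$, and $N_\delta(L)\ge c_\delta$.

For $L\ge\delta+4$ the error is zero by [CMP]. For $L\le\delta+3$ we have $\sqrt{2(\delta-L)_+}\le\sqrt{2\delta}-L/\sqrt{2\delta}$. So (a) and (b) bound the relative error by $\delta^{O(1)}e^{-\pi L/\sqrt{2\delta}}$. Since $\pi/\sqrt2>2$, this is at most $e^{-2L/\sqrt\delta}$ when $C$ is large.

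**(d)** Let $L\le\frac12\sqrt\delta\log\delta$ and $q=e^{-\pi/\sqrt{2\delta}}$. If $a+b+c=L$, then $\mu=\min(a,b,c)$ satisfies
$$q^\mu\ge\delta^{-\pi/(6\sqrt2)}\ge\delta^{-3/8}.$$
By (1) and (4),
$$Z_{a,b,c}(q)\le(q)_\infty^{-2}(q)_\mu^{-1}\le(q)_\infty^{-3}\exp\Big(-\frac{q^{\mu+1}}{1-q}\Big)\le(q)_\infty^{-3}e^{-\delta^{1/8}/3}.$$
Therefore
$$N_\delta(L)\le q^{-\delta-L}\sum_{a+b+c=L}Z_{a,b,c}(q)\le\delta^{O(1)}e^{\pi\sqrt{2\delta}-\delta^{1/8}/3}.$$
On the other hand, $|p_\delta(L)|\ge c_\delta/4$ unless $L$ is at distance less than $\frac12$ from a root of $p_\delta$. This excludes at most two integers. Now (d) follows from (a). ∎

**Proof of Corollary 4(c).** The upper bound follows from Corollary 4(b) and (6). For the lower bound, take $L=\lceil C\sqrt K\log K\rceil$. Then $N_{K-L}(L)\ge c_{K-L}$ by Theorem 1(c), and Theorem 1(a) applies. ∎

## 6. Proof of Theorem 2

Let $J=\sum_Wn(\mathsf lW\mathsf l)\,n(\mathsf rW\mathsf r)$ be the number of contacts.

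**Lemma 10.** $I+J=ab+bc+ca$.

*Proof.* For each $W$,
$$\begin{aligned}&n(W)^2-\sum_sn(sW)^2-\sum_tn(Wt)^2+\sum_{s,t}n(sWt)^2\\&\qquad=2n(\mathsf lW\mathsf r)\,n(\mathsf rW\mathsf l)+2n(\mathsf lW\mathsf l)\,n(\mathsf rW\mathsf r).\end{aligned}$$
Put $S_j=\sum_{|W|=j}n(W)^2$. As in §2, $S_j$ is eventually constant. Summing over $W$ gives
$$2(I+J)=\sum_{j\ge1}(S_j-2S_{j+1}+S_{j+2})=S_1-S_2.$$
Finally, $S_1=(a+b)^2+(b+c)^2+(c+a)^2$ and $S_2=2(a^2+b^2+c^2)$. ∎

Label the edges $e_i$, $i\in\mathbb Z/3$, so that $e_i\to e_{i+1}$ is a left turn at the upper vertex and a right turn at the lower one. Cusp $i$ lies between $e_i$ and $e_{i+1}$. Let $m_i$ be its weight.

### Necessity

**Lemma 11.** Let $\gamma$ be a closed geodesic with weights $a\ge b\ge c$. If $a=b=c$, then $J\ge c-1$. Otherwise $J\ge b+c-a$. If the weights are $(c+2,c,c)$, then moreover $J\ge c-1$.

*Proof.* Where two lifts of $\gamma$ separate, call *higher* the one that turns left on leaving their common path. The two ends of the common path give the same answer for a crossing and opposite answers for a contact.

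Order the passages of $\gamma$ through each corner, comparing two passages at their nearer separation point. Break ties in distance by a fixed choice of side of the corner. This order is lexicographic, and it is total because $\gamma$ is primitive.

At each end of an edge, order the passages through that edge as follows. Those that turn left on leaving through this end lie above those that turn right. Within each group, use the corner order. Each edge now carries a permutation comparing the orders at its two ends.

At each vertex of a common path, the two strands are ordered according to the nearer end of that path. So their order flips on exactly one edge for a contact, and on none for a crossing. The three permutations therefore have $J$ inversions in total.

Replace all three permutations by the identity, using $J$ adjacent transpositions. Each transposition changes the number of components by at most one. If the resulting system has $\nu$ components, then
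$$J\ge\nu-1.$$

In the resulting system, number the strands on each edge from the bottom. For $1\le h\le m_i$:

- at the upper vertex, strand $h+m_{i-1}$ of $e_i$ is joined to strand $h$ of $e_{i+1}$;
- at the lower vertex, strand $h$ of $e_i$ is joined to strand $h+m_{i+1}$ of $e_{i+1}$.

Let $a<t\le b+c$. Strand $t-m_{i+1}$ of $e_i$ leads through the lower vertex to strand $t$ of $e_{i+1}$, and then through the upper vertex to strand $t-m_i$ of $e_{i+2}$. This pattern closes up after six steps, giving a component with weights $(1,1,1)$. Different values of $t$ give different components.

Thus $\nu\ge b+c-a$, and there is at least one further component unless $a=b=c$. This proves the first two claims.

For weights $(c+2,c,c)$ with $c\ge2$, delete these $c-2$ components. After renumbering, the remaining strands are joined by the same rules with weights $(4,2,2)$. These rules preserve the parity of the strand number, so at least two components remain and $\nu\ge c$. For $c\le1$ the claim is trivial. ∎

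Write $a=c+x$ and $b=c+y$ with $x\ge y\ge0$. By Lemma 10,
$$(L-1)(L-3)-3\delta=x^2-xy+y^2+3J-L+3.\tag{12}$$
If $x=y=0$, the right side is nonnegative because $J\ge c-1$. Otherwise $J\ge c+y-x$, so the right side is at least
$$x^2-(y+4)x+y^2+2y+3.$$

- For $y\ge2$, this is positive, since its discriminant in $x$ is $4-3y^2$.
- For $y=1$, it equals $(x-2)(x-3)\ge0$.
- For $y=0$, it equals $(x-1)(x-3)$. This is negative only at $x=2$, where it is $-1$ and the last claim of Lemma 11 improves the bound by $3$.

So (12) is always nonnegative, which proves necessity.

### Sufficiency

Put $D(L)=\lfloor(L-1)(L-3)/3\rfloor$, and call $E=D(L)-\delta$ the *slack* of a geodesic. We construct geodesics with prescribed small slack.

**Walks.** Label the oriented edges by $i\in\mathbb Z/6$. Here $i$ denotes $e_i$, directed towards the upper vertex if $i$ is even and towards the lower vertex if $i$ is odd. A path is then a walk with steps $\pm1$.

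A step between $i$ and $i+1$, in either direction, is a turn at cusp $i\bmod3$. It is a left turn exactly when $i$ is even. Reversing a path reverses the walk and adds $3$ to it.

A *zigzag* is a maximal monotone piece of the walk. After reversing the descending ones, we record each zigzag as an interval $[u,v]$ modulo translation by $6$. Its *type* is $(u,v)\bmod2$. It is *even* or *odd* according to the parity of $v-u$.

We use closed walks whose zigzags have pairwise distinct types and which have either two even zigzags and no others, or four zigzags. These walks are primitive. Their contacts are of three kinds.

**Kind 0: the common path is one edge.** There is one such contact for each pair consisting of a peak and a valley that are congruent modulo $3$.

**Kind 1: the common path is monotone with at least two edges.** It is then an overlap of positive length between translates of two zigzags with no common endpoint. Comparing the turns just before and just after the overlap shows that it is a contact exactly when the intervals are nested with odd overlap, or not nested with even overlap. This gives the following counts.

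- An even zigzag $[u,v]$ has one contact with itself for each $t\ge1$ with $6t<v-u$.
- An even zigzag $[u,v]$ and an odd one have one contact for each translate of the odd one whose endpoint of the same parity as $u$ lies in $(u,v)$.
- The two odd zigzags have one contact for each relative translate that overlaps in positive length.
- The two even zigzags have none with each other, and an odd zigzag has none with itself.

**Kind 2: the common path has a peak or valley in its interior.** This requires two peaks, or two valleys, congruent modulo $3$. Align them. On each side, the two strands follow zigzags of different types with a common endpoint. Their lengths have different parities, so the strands separate there. Because the parities differ, which strand turns left does not depend on which zigzag is shorter.

**Moves.** Lengthen one zigzag by $6$. This adds $(1,1,1)$ to the weights, and it preserves the numbers of contacts of kinds 0 and 2. By the list above, $J$ increases by $\Delta J=3$ if we lengthen an even zigzag of a walk with four zigzags. It increases by $\Delta J=1$ in all other cases.

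By Lemma 10, $\delta$ increases by $2L-\Delta J$. Also $D(L+3)-D(L)=2L-1$. Hence:

> With two zigzags, we can change $(L,E)$ to $(L+3,E)$. With four zigzags, we can change it to either $(L+3,E)$ or $(L+3,E+2)$.

**Starting walks.** The following walks are listed by their successive extreme values. The contacts are read off from the rules above, and $I$ comes from Lemma 10.

| Row | Walk | $(m_0,m_1,m_2)$ | Contacts of kinds 0, 1, 2 | $L$ | $I$ | $E$ |
|---|---|---|---|---|---|---|
| 1 | $0,2,0$ | $(1,1,0)$ | $0,0,0$ | 2 | 1 | 0 |
| 2 | $0,4,0$ | $(2,1,1)$ | $0,0,0$ | 4 | 5 | 0 |
| 3 | $0,6,0$ | $(2,2,2)$ | $1,0,0$ | 6 | 11 | 0 |
| 4 | $0,1,0,2,0$ | $(2,1,0)$ | $0,0,0$ | 3 | 2 | 1 |
| 5 | $0,3,0,2,0$ | $(2,2,1)$ | $2,0,0$ | 5 | 6 | 1 |
| 6 | $0,3,0,4,0$ | $(3,2,2)$ | $2,0,0$ | 7 | 14 | 1 |
| 7 | $0,1,-1,2,0$ | $(2,1,1)$ | $1,1,0$ | 4 | 3 | 2 |
| 8 | $0,3,1,4,0$ | $(2,2,2)$ | $2,1,0$ | 6 | 9 | 2 |
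| 9 | $0,3,1,6,0$ | $(2,3,3)$ | $2,2,0$ | 8 | 17 | 2 |

Each of the slacks $0,1,2$ occurs in each residue class of $L$ modulo $3$, always with $L\le8$.

**The least admissible length.** For $\delta=-1$ and $\delta=0$, the theorem follows from the explicit formulas in [CMP]. Let $\delta\ge1$, let $L\ge4$ be least with $D(L)\ge\delta$, and put $m=\lfloor L/3\rfloor$. Since $D(L)-D(L-1)=2m-1$, the required slack satisfies $0\le E\le2m-2$.

Rows 1–3 give $E=0$. If $E\ge1$, then $m\ge2$, and at least $m-2$ moves are used to reach length $L$ from the appropriate row. So rows 4–6 give $E=1,3,\dots,2m-3$, and rows 7–9 give $E=2,4,\dots,2m-2$. Thus $N_\delta(L)>0$.

**All larger lengths.** Two consecutive turns are equal only at an extreme value of the walk. A valley at $t$ gives such a pair at cusp $t$, and a peak at $t$ gives one at cusp $t-1$.

In every row except row 2, some cusp receives exactly one such pair, and the moves preserve this property. That cusp has a strictly longest run. By (M1), the same defect then occurs at every larger length.

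Row 2 is used only for $\delta=D(3m+1)$ at length $3m+1$. At length $3m+2$, this defect has slack $2m-1$. It is obtained from row 5 by $m-1$ moves that each increase the slack, and the preceding argument applies to that geodesic. This completes the proof of Theorem 2. ∎
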